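\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Rate Region of Variable-Rate Slepian-Wolf Coding with Two Encoders: Computable but Not Single-Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two correlated memoryless sources are compressed separately with variable-rate codes and are to be recovered with error probability at most $\epsilon\in(0,1)$. The optimal rate region is determined through a reduction to non-interactive simulation. Four rate levels per encoder suffice, and the rate-error tradeoff can be computed to any accuracy. The region equals the Slepian-Wolf region scaled by $1-\epsilon$ if and only if the sources have a common part. For a family of binary sources a corner point is found in closed form; it is given by the singular function that describes bold play in an unfavorable casino. It follows that for every $\epsilon\in(0,1)$ the region has no single-letter or finite-letter characterization, even over strictly positive binary sources. A memoryless coding problem with two encoders can therefore have a computable solution and yet no single-letter one.
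\end{abstract}

\section{Introduction}

Consider a system in which $X^n$ and $Y^n$ are compressed by two encoders that cannot talk to each other, and one decoder has to reproduce both sequences. The pairs $(X_i,Y_i)$ are independent with distribution $P_{XY}$ on a finite alphabet $\mathcal{X}\times\mathcal{Y}$. We take both marginals to be strictly positive, write $H_1=H(X|Y)$, $H_2=H(Y|X)$, $I=I(X;Y)$, and assume $H_1>0$ and $H_2>0$. Slepian and Wolf \cite{SW73} showed that the rate pairs compatible with vanishing error probability form the region
\begin{eqnarray*}
\mathcal{S}=\{(R_1,R_2):R_1\geq H_1,\ R_2\geq H_2,\ R_1+R_2\geq H(X,Y)\}.
\end{eqnarray*}
For fixed-rate codes the region stays the same when any error probability $\epsilon<1$ is tolerated \cite{OH94}.

Variable-rate codes behave differently. A single source can be compressed at expected rate $(1-\epsilon)H(X)$ \cite{KY05}; refinements are given in \cite{KPV15} and, with side information at both ends, in \cite{ST20}. For the case where the decoder receives $Y^n$ uncoded, Chen, He, Jagmohan, and Lastras-Monta\~{n}o \cite{CHJL15} proved that the largest correct decoding probability at rate $R\leq H_1$ is $R/H_1$. Their idea is to view a variable-rate code as an allocation of rate among classes of source sequences. The classes that are to be decoded get the full Slepian-Wolf rate, the others get nothing, and a strong converse applied class by class shows that no allocation does better. Other one-encoder results can be found in \cite{HLYJC09,KW15,WM15}. For two encoders, the closest work is that of Kimura and Uyematsu \cite{KU04}, who require vanishing error probability and give the encoders a zero-rate link. To our knowledge, the region for two separate encoders and $\epsilon>0$ has not been determined.

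The natural guess is $(1-\epsilon)\mathcal{S}$, and it is wrong in general. To attain it the encoders would have to abandon the same blocks, but each sees only its own source. We shall use the rate allocation idea of \cite{CHJL15} to show that this coordination is the only obstacle, which leads to a computable characterization of the region. We then solve the coordination problem exactly at a corner of the region for a family of binary sources. The answer is a continuous, strictly increasing function with an infinite one-sided derivative at every dyadic point.

This bears on a more general question. K\"{o}rner \cite{Korner87} raised the problem of making the notion of a single-letter solution precise, without which one cannot prove that a coding problem has none. The negative results known to us come from undecidability, and concern channels with memory \cite{Agarwal18} or networks of unbounded size \cite{Li23a}. That route is closed here, since the region is computable. We shall nevertheless prove that no formula with finitely many auxiliary random variables on bounded alphabets can describe it.

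The paper proceeds as follows. Section \ref{prelim} collects the known facts that we need. The rate region is characterized in Section \ref{region}. Section \ref{noletter} contains the closed-form corner point and the impossibility theorem. Section \ref{example} works out a numerical case, and Section \ref{conclusion} discusses the scope of the results. Logarithms are to base $2$.

\section{Fixed-Rate Slepian-Wolf Coding and Non-Interactive Simulation}\label{prelim}

Our codes have two ingredients: a rule by which each encoder selects its rate, and fixed-rate codes for the selected rates. For the latter we use random binning \cite{Cover75}. Let $(r_1,r_2)\in\mathcal{S}$ and $\delta>0$. If the sequences in $\mathcal{X}^n$ and $\mathcal{Y}^n$ are given independent uniform indices of $\lceil n(r_1+\delta)\rceil$ and $\lceil n(r_2+\delta)\rceil$ bits, respectively, then the expected error probability of the optimal decoder tends to zero.

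The selection rules are described by the following notion (see \cite{KA16}). Let $\mathcal{K}=\{0,1,2,3\}$.

\begin{definition}\label{def:nis}
Let $\mathcal{N}_m(P_{XY})$ be the set of joint distributions of $(f(X^m),g(Y^m))$, where $f:\mathcal{X}^m\rightarrow\mathcal{K}$ and $g:\mathcal{Y}^m\rightarrow\mathcal{K}$. The closure of $\bigcup_m\mathcal{N}_m(P_{XY})$ is denoted by $\mathcal{N}(P_{XY})$. A pair $(U,V)$ is called simulable if its distribution belongs to this compact set.
\end{definition}

The sources are said to have a common part \cite{GK73} if some non-constant function of $X$ equals a function of $Y$ with probability one.

\begin{proposition}\label{prop:nis}
\begin{enumerate}
\item If $(U,V)$ is simulable, then so is any pair obtained by passing $U$ and $V$ through independent channels from $\mathcal{K}$ to $\mathcal{K}$.

\item If the sources have a common part, then every pair is simulable. Otherwise there is a $\rho<1$ such that, for every simulable $(U,V)$, the correlation coefficient of a function of $U$ and a function of $V$ is at most $\rho$.

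\item Given $P_{XY}$ with rational entries and a rational $\delta>0$, one can compute an $m$ such that every member of $\mathcal{N}(P_{XY})$ is within $l_1$ distance $\delta$ of a member of $\mathcal{N}_m(P_{XY})$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The largest probability of a sequence in $\mathcal{X}^k$ decays exponentially in $k$. By grouping sequences, a function of $X^k$ can thus approximate any distribution on a fixed finite set, and the same holds for $Y^k$. If $U$ and $V$ depend on the first $m$ symbols, the two channels can be realized as random maps drawn from $X_{m+1}^{m+k}$ and $Y_{m+k+1}^{m+2k}$, respectively. The three segments are independent, so 1) follows on taking limits. The same grouping, applied to the common part, proves the first half of 2), and also 3) when there is a common part.

The second half of 2) is Witsenhausen's theorem \cite{Witsenhausen75}; written as an inequality between covariance and variances, it passes to the closure. In the absence of a common part, 3) is due to De, Mossel, and Neeman \cite{DMN18}, with an explicit bound on $m$ in \cite{GKR18}; the case of binary outputs was settled earlier in \cite{GKS16}. Any local randomization in those results can be removed as in 1).
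\end{IEEEproof}

\section{Variable-Rate Coding with Two Encoders: The Rate Region}\label{region}

A variable-rate code consists of mappings $\varphi_n$ and $\psi_n$ from $\mathcal{X}^n$ and $\mathcal{Y}^n$, respectively, to binary prefix codes. Let $l_1(x^n)$ and $l_2(y^n)$ be the lengths of $\varphi_n(x^n)$ and $\psi_n(y^n)$. The rates are
\begin{eqnarray*}
R(\varphi_n)=\frac{1}{n}\mathbb{E}\,l_1(X^n),\qquad R(\psi_n)=\frac{1}{n}\mathbb{E}\,l_2(Y^n).
\end{eqnarray*}
We write $P_c(\varphi_n,\psi_n)$ for the probability that the maximum a posteriori decoder recovers $(X^n,Y^n)$ from the two codewords.

\begin{definition}\label{def:achievable}
A correct decoding probability $\gamma$ is achievable at rates $(R_1,R_2)$ if for every $\delta>0$ some sequence of variable-rate codes satisfies
\begin{eqnarray*}
&&\limsup_{n\rightarrow\infty}R(\varphi_n)\leq R_1+\delta,\qquad\limsup_{n\rightarrow\infty}R(\psi_n)\leq R_2+\delta,\\
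&&\limsup_{n\rightarrow\infty}P_c(\varphi_n,\psi_n)\geq\gamma-\delta.
\end{eqnarray*}
The largest such $\gamma$ is denoted by $P_c^{\max}(P_{XY},R_1,R_2)$. For $\epsilon\in(0,1)$, the rate region is
\begin{eqnarray*}
\mathcal{R}(P_{XY},\epsilon)=\{(R_1,R_2)\in[0,\infty)^2:P_c^{\max}(P_{XY},R_1,R_2)\geq1-\epsilon\}.
\end{eqnarray*}
\end{definition}

With one encoder, a class of sequences gets either rate $H_1$ or rate zero. With two encoders there is a continuum of useful rates, because the amount $I$ can be split between them in any proportion. It turns out that one intermediate split is enough. For $\lambda\in[0,1]$, define the rate levels
\begin{eqnarray*}
(a_\lambda(0),a_\lambda(1),a_\lambda(2),a_\lambda(3))&=&(0,\ H_1,\ H_1+\lambda I,\ H_1+I),\\
(b_\lambda(0),b_\lambda(1),b_\lambda(2),b_\lambda(3))&=&(0,\ H_2,\ H_2+(1-\lambda)I,\ H_2+I).
\end{eqnarray*}
Since $H(X,Y)=H_1+H_2+I$, for $u,v\in\mathcal{K}$ we have
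\begin{eqnarray}
u+v\geq4\quad\Longrightarrow\quad u\geq1,\ v\geq1,\ (a_\lambda(u),b_\lambda(v))\in\mathcal{S}.\label{levels}
\end{eqnarray}

\begin{proposition}\label{prop:levels}
Let $A$ and $B$ be nonnegative random variables with finitely many values. There exist $\lambda\in[0,1]$ and $\mathcal{K}$-valued functions $U$ of $A$ and $V$ of $B$ such that $\mathbb{E}a_\lambda(U)\leq\mathbb{E}A$, $\mathbb{E}b_\lambda(V)\leq\mathbb{E}B$, and $U+V\geq4$ whenever $(A,B)\in\mathcal{S}$.
\end{proposition}
\begin{IEEEproof}
This is shown in Appendix \ref{app:levels}.
\end{IEEEproof}

\begin{theorem}\label{thm:region}
For all $R_1,R_2\geq0$,
\begin{eqnarray}
P_c^{\max}(P_{XY},R_1,R_2)=\max\Pr\{U+V\geq4\},\label{formula}
\end{eqnarray}
where the maximum is over $\lambda\in[0,1]$ and simulable $(U,V)$ subject to
\begin{eqnarray}
\mathbb{E}a_\lambda(U)\leq R_1,\qquad\mathbb{E}b_\lambda(V)\leq R_2.\label{constraints}
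\end{eqnarray}
\end{theorem}
Remark: By (\ref{levels}), we always have $P_c^{\max}\leq R_1/H_1$. If $R_2\geq H(Y)$, one can take $V=3$ and recover the value $\min\{1,R_1/H_1\}$ of \cite{CHJL15}.

\begin{IEEEproof}
The maximum exists by compactness. We begin with achievability. Each encoder reads its rate level off a short initial segment of its source, and the rest of the block is decoded whenever the two levels fit together.

Fix $\delta>0$ and an optimal $\lambda$. By Definition \ref{def:nis}, there are $U=f(X^m)$ and $V=g(Y^m)$ that meet (\ref{constraints}) and attain the maximum in (\ref{formula}), all to within $\delta$. Let $n'=n-m$. For $u,v\in\{1,2,3\}$, draw independent random binnings $f_u$ of $\mathcal{X}^{n'}$ and $g_v$ of $\mathcal{Y}^{n'}$, with indices of $\lceil n'(a_\lambda(u)+\delta)\rceil$ and $\lceil n'(b_\lambda(v)+\delta)\rceil$ bits. By (\ref{levels}), the expected sum of the error probabilities of the six pairs $(f_u,g_v)$ with $u+v\geq4$ tends to zero. Fix realizations for which this sum tends to zero. The first encoder works as follows.
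\begin{enumerate}
\item It describes $X^m$ with $\lceil m\log|\mathcal{X}|\rceil$ bits.
\item If $U\geq1$, it appends $f_U(X_{m+1}^n)$. If $U=0$, it appends nothing.
\end{enumerate}
The second encoder does the same with $Y^n$, $V$, and $g_V$. The header determines the codeword length, so both codes are prefix codes. The rates converge to $\mathbb{E}a_\lambda(U)+\delta\Pr\{U\geq1\}\leq R_1+2\delta$ and, likewise, to a number at most $R_2+2\delta$. The pair $(U,V)$ is independent of the last $n'$ source pairs, so $P_c(\varphi_n,\psi_n)\geq\Pr\{U+V\geq4\}-o(1)$. As $\delta$ is arbitrary, the right side of (\ref{formula}) is achievable.

We turn to the converse. The point is that a typical pair of sequences is rarely decoded unless the rates allocated to it lie in $\mathcal{S}$; we show this by an information spectrum argument in the style of \cite{MK95}. Let $\gamma$ be achievable and fix $\delta>0$. For arbitrarily large $n$ there is a code with $R(\varphi_n)\leq R_1+2\delta$, $R(\psi_n)\leq R_2+2\delta$, and $P_c(\varphi_n,\psi_n)\geq\gamma-2\delta$. Let $\mathcal{C}$ be the set of correctly decoded pairs. Distinct members of $\mathcal{C}$ have distinct pairs of codewords, so Kraft's inequality gives
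\begin{eqnarray}
&&\sum_{x^n:(x^n,y^n)\in\mathcal{C}}2^{-l_1(x^n)}\leq1\quad\mbox{for every }y^n,\label{kraft1}\\
&&\sum_{(x^n,y^n)\in\mathcal{C}}2^{-l_1(x^n)-l_2(y^n)}\leq1.\label{kraft2}
\end{eqnarray}
Let $\mathcal{T}$ be the set of pairs with
\begin{eqnarray*}
P(x^n|y^n)\leq2^{-n(H_1-\delta)},\quad P(y^n|x^n)\leq2^{-n(H_2-\delta)},\quad P(x^n,y^n)\leq2^{-n(H(X,Y)-\delta)}.
\end{eqnarray*}
Its probability tends to one by the law of large numbers. Put
\begin{eqnarray*}
A=\frac{l_1(X^n)}{n}+2\delta,\qquad B=\frac{l_2(Y^n)}{n}+2\delta.
\end{eqnarray*}
A pair in $\mathcal{T}$ with $A<H_1$ satisfies $P(x^n|y^n)\leq2^{-n\delta}2^{-l_1(x^n)}$. By (\ref{kraft1}), such pairs in $\mathcal{C}$ have total probability at most $2^{-n\delta}$. The same bound holds for $B<H_2$ by symmetry, and for $A+B<H(X,Y)$ by (\ref{kraft2}). Hence, for large $n$,
\begin{eqnarray*}
\Pr\{(A,B)\in\mathcal{S}\}\geq\gamma-2\delta-\Pr\{(X^n,Y^n)\notin\mathcal{T}\}-3\cdot2^{-n\delta}\geq\gamma-3\delta.
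\end{eqnarray*}
Proposition \ref{prop:levels} now yields $\lambda$ and a simulable pair with
\begin{eqnarray*}
\mathbb{E}a_\lambda(U)\leq R_1+4\delta,\quad\mathbb{E}b_\lambda(V)\leq R_2+4\delta,\quad\Pr\{U+V\geq4\}\geq\gamma-3\delta.
\end{eqnarray*}
Letting $\delta\rightarrow0$ along a subsequence on which $\lambda$ and the distribution of $(U,V)$ converge, we find that $\gamma$ is at most the right side of (\ref{formula}).
\end{IEEEproof}

\begin{corollary}\label{cor:computable}
There is an algorithm that, given rational $P_{XY}$, $R_1$, and $R_2$, computes $P_c^{\max}(P_{XY},R_1,R_2)$ to any prescribed accuracy.
\end{corollary}
\begin{IEEEproof}
Take an optimal pair for $(R_1+\delta,R_2)$ and replace $U$ by $0$ with probability $\delta/(R_1+\delta)$. The new pair is simulable by Proposition \ref{prop:nis} and feasible for $(R_1,R_2)$. The old objective value is at most $(R_1+\delta)/H_1$, so it drops by at most $\delta/H_1$. Treating $V$ in the same way, we obtain
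\begin{eqnarray}
P_c^{\max}(P_{XY},R_1+\delta,R_2+\delta)\leq P_c^{\max}(P_{XY},R_1,R_2)+\frac{\delta}{H_1}+\frac{\delta}{H_2}.\label{lipschitz}
\end{eqnarray}
Compute $m$ as in part 3) of Proposition \ref{prop:nis}. For each member of the finite set $\mathcal{N}_m(P_{XY})$ and each $\lambda$ in a grid of spacing $\delta$, list the triple $(\mathbb{E}a_\lambda(U),\mathbb{E}b_\lambda(V),\Pr\{U+V\geq4\})$ to accuracy $\delta$. The triple of an optimizer is within $c\delta$ of a listed triple in each coordinate, where $c=\lceil1+2\log(|\mathcal{X}||\mathcal{Y}|)\rceil$. Output the largest third coordinate among the listed triples whose first two coordinates are at most $R_1+c\delta$ and $R_2+c\delta$. The output is at least $P_c^{\max}-c\delta$. By (\ref{lipschitz}), it is at most $P_c^{\max}+\delta+(c+1)\delta(H_1^{-1}+H_2^{-1})$.
\end{IEEEproof}

The next theorem identifies the sources for which the one-encoder law carries over.

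\begin{theorem}\label{thm:common}
Let $\epsilon\in(0,1)$. Then $\mathcal{R}(P_{XY},\epsilon)\subseteq(1-\epsilon)\mathcal{S}$, with equality if the sources have a common part. If they do not, then every point of $\mathcal{R}(P_{XY},\epsilon)$ satisfies $R_1+R_2>(1-\epsilon)H(X,Y)$.
\end{theorem}
Remark: A shared coin, or one bit sent from one encoder to the other, makes all of $(1-\epsilon)\mathcal{S}$ achievable. In the absence of a common part, a single bit of cooperation thus saves a number of bits linear in $n$.

\begin{IEEEproof}
Take a point of $\mathcal{R}(P_{XY},\epsilon)$ and an optimizer in Theorem \ref{thm:region}, and let $\mathcal{D}$ be the event $\{U+V\geq4\}$. By (\ref{levels}) and convexity, the conditional mean of $(a_\lambda(U),b_\lambda(V))$ given $\mathcal{D}$ lies in $\mathcal{S}$. The pair $(R_1,R_2)$ dominates $1-\epsilon$ times this mean, which proves the inclusion.

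Every point of $\mathcal{S}$ dominates $(a_\lambda(2),b_\lambda(2))$ for some $\lambda$. With a common part we may take $(U,V)=(2,2)$ with probability $1-\epsilon$ and $(U,V)=(0,0)$ otherwise, so equality holds.

Finally, suppose $R_1+R_2=(1-\epsilon)H(X,Y)$. We have
\begin{eqnarray*}
R_1+R_2\geq H(X,Y)\Pr\{\mathcal{D}\}+\min\{H_1,H_2\}\Pr\{0<U+V<4\}.
\end{eqnarray*}
Hence $\Pr\{\mathcal{D}\}=1-\epsilon$, and $U=V=0$ almost surely outside $\mathcal{D}$. The indicators of $\{U\geq1\}$ and $\{V\geq1\}$ are then equal and non-constant. By part 2) of Proposition \ref{prop:nis}, the sources have a common part.
\end{IEEEproof}

\section{Variable-Rate Coding with Two Encoders: Failure of Single-Letterization}\label{noletter}

For $p\in(0,\frac12)$, let $P^{(p)}$ be the binary source with
\begin{eqnarray*}
P^{(p)}(0,0)=\tfrac12,\quad P^{(p)}(0,1)=\tfrac12-p,\quad P^{(p)}(1,0)=0,\quad P^{(p)}(1,1)=p.
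\end{eqnarray*}
Thus $\Pr\{X=1\}=p$, $Y$ is uniform, and $X\leq Y$. We ask how much rate the second encoder needs for the system to do as well as if $Y^n$ were given to the decoder for free.

Let $F_p$ be the distribution function of $\sum_{i\geq1}(1-X_i)2^{-i}$. It is continuous on the real line and strictly increasing on $[0,1]$, and conditioning on $X_1$ gives
\begin{eqnarray}
F_p(t)=\left\{\begin{array}{ll}
pF_p(2t)&\mbox{if }0\leq t\leq\frac12,\\
p+(1-p)F_p(2t-1)&\mbox{if }\frac12\leq t\leq1.
\end{array}\right.\label{recursion}
\end{eqnarray}
This is a classical singular function \cite[Sections 7 and 31]{Billingsley95}. It gives the probability that a gambler with fortune $t$, who wins even-money bets with probability $p$, reaches fortune $1$ by always staking as much as is useful. The optimality of such bold play, proved by Dubins and Savage \cite{DS65}, rests on the following inequality.

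\begin{proposition}\label{prop:bold}
If $0\leq r\leq s$, then $F_p(\frac{r+s}{2})\geq pF_p(s)+(1-p)F_p(r)$.
\end{proposition}
\begin{IEEEproof}
The classical argument is reproduced in Appendix \ref{app:bold}.
\end{IEEEproof}

\begin{proposition}\label{pr:robust}
Let $(U,V)$ be a $\{0,1\}$-valued pair that is simulable from $P^{(p)}$. If $\Pr\{U=1,V=0\}=0$, then $\Pr\{U=1\}\leq F_p(\Pr\{V=1\})$.
\end{proposition}
Remark: For members of $\mathcal{N}_m(P^{(p)})$, this is a known biased-measure form of the Kruskal-Katona theorem (see \cite{EKL19}). We need it on the closure, where the event $\{U=1,V=0\}$ may have a probability that vanishes arbitrarily slowly in $m$. Robust statements of this kind were obtained by Lifshitz \cite{Lifshitz20} from a regularity lemma and the invariance principle. The proof below is direct.

\begin{IEEEproof}
We reveal the source one pair at a time and track the conditional probabilities of $U=1$ and $V=1$. Proposition \ref{prop:bold} guarantees that some outcome of each step does not decrease the excess of the first probability over $F_p$ of the second. Once $F_p$ is smoothed, a steep exponential of this excess becomes a submartingale.

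Fix $\eta>0$ and a smooth probability density $w$ supported in $[0,\eta]$. Define
\begin{eqnarray*}
G(t)=\eta t+\int F_p(t+z)w(z)\,dz,\qquad t\in[0,1].
\end{eqnarray*}
Then $F_p(t)\leq G(t)\leq F_p(t+\eta)+\eta$, and $|G''|\leq M$ for some finite $M>0$. Let $c=\eta(\frac12-p)$. For $0\leq r\leq s\leq1$, Proposition \ref{prop:bold} (applied to $r+z$ and $s+z$) and the monotonicity of $F_p$ give
\begin{eqnarray}
G\left(\frac{r+s}{2}\right)-pG(s)-(1-p)G(r)&\geq&c(s-r),\label{G1}\\
G(s)-G(r)&\geq&\eta(s-r).\label{G2}
\end{eqnarray}
Let $\mu=\min\{p,\frac12-p\}$ and $K=M/(4\mu c^2)$.

Consider a single step. Given $\alpha_0,\alpha_1,\beta_0,\beta_1\in[0,1]$, put
\begin{eqnarray*}
&&\alpha=p\alpha_1+(1-p)\alpha_0,\qquad\beta=\frac{\beta_0+\beta_1}{2},\qquad d=|\beta_1-\beta_0|,\\
&&D(x,y)=[\alpha_x-G(\beta_y)]-[\alpha-G(\beta)].
\end{eqnarray*}
By Taylor's theorem, $\mathbb{E}D(X,Y)\geq-Md^2/8$. If $\beta_1\geq\beta_0$, then (\ref{G1}) gives
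\begin{eqnarray*}
pD(1,1)+(1-p)D(0,0)=G(\beta)-pG(\beta_1)-(1-p)G(\beta_0)\geq cd.
\end{eqnarray*}
If $\beta_1<\beta_0$, then (\ref{G2}) gives
\begin{eqnarray*}
pD(1,1)+(1-p)D(0,1)=G(\beta)-G(\beta_1)\geq\frac{\eta d}{2}\geq cd.
\end{eqnarray*}
In both cases $D(X,Y)\geq cd$ with probability at least $\mu$. Since $e^z\geq1+z+\frac12(\max\{z,0\})^2$ for all real $z$,
\begin{eqnarray}
\mathbb{E}e^{KD(X,Y)}\geq1-\frac{KMd^2}{8}+\frac{\mu K^2c^2d^2}{2}=1.\label{onestep}
\end{eqnarray}

Now let $U=f(X^m)$ and $V=g(Y^m)$ be any $\{0,1\}$-valued functions, and set
\begin{eqnarray*}
Z_i=\Pr\{U=1|X^i\}-G(\Pr\{V=1|Y^i\}),\qquad i=0,\ldots,m.
\end{eqnarray*}
Given $(X^{i-1},Y^{i-1})$, the increment $Z_i-Z_{i-1}$ has the form $D(X_i,Y_i)$. So $\mathbb{E}e^{KZ_i}$ is non-decreasing in $i$ by (\ref{onestep}). Because $G\geq0$ and $G(1)\geq1$, the terminal value $Z_m=U-G(V)$ is at most $1$, and is at most $0$ unless $(U,V)=(1,0)$. Therefore,
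\begin{eqnarray}
e^{K[\Pr\{U=1\}-G(\Pr\{V=1\})]}\leq1+e^K\Pr\{U=1,V=0\}.\label{dimensionfree}
\end{eqnarray}
Neither $K$ nor $G$ depends on $m$. Every $\{0,1\}$-valued simulable pair is a limit of such pairs (replace the approximating $f,g$ by $\min\{f,1\},\min\{g,1\}$), so it also satisfies (\ref{dimensionfree}). Under our hypothesis the right side equals $1$, whence $\Pr\{U=1\}\leq G(\Pr\{V=1\})$. It remains to let $\eta\rightarrow0$.
\end{IEEEproof}

\begin{theorem}\label{thm:corner}
For every $p\in(0,\frac12)$ and $\epsilon\in(0,1)$, the smallest value of $R_1$ in $\mathcal{R}(P^{(p)},\epsilon)$ is $(1-\epsilon)H_1$, and
\begin{eqnarray*}
\min\{R_2:((1-\epsilon)H_1,R_2)\in\mathcal{R}(P^{(p)},\epsilon)\}=F_p^{-1}(1-\epsilon).
\end{eqnarray*}
\end{theorem}
\begin{IEEEproof}
Theorem \ref{thm:common} gives $R_1\geq(1-\epsilon)H_1$. Let $t=F_p^{-1}(1-\epsilon)$ and $T(z^m)=\sum_{i=1}^m(1-z_i)2^{-i}$. Set $U=1$ if $T(X^m)<t$ and $V=3$ if $T(Y^m)<t$, each label being $0$ otherwise. Since $X_i\leq Y_i$, we have $T(Y^m)\leq T(X^m)$, so $U=1$ implies $V=3$. As $m\rightarrow\infty$, we have $\Pr\{U=1\}\rightarrow F_p(t)=1-\epsilon$ and $\Pr\{V=3\}\rightarrow t$. Since $b_\lambda(3)=H(Y)=1$, Theorem \ref{thm:region} shows that $((1-\epsilon)H_1,t)$ lies in the region.

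Conversely, let $((1-\epsilon)H_1,R_2)$ lie in the region, take an optimizer in Theorem \ref{thm:region}, and let $\mathcal{D}=\{U+V\geq4\}$. Then
\begin{eqnarray*}
(1-\epsilon)H_1\geq\mathbb{E}a_\lambda(U)\geq H_1\Pr\{U\geq1\}\geq H_1\Pr\{\mathcal{D}\}\geq(1-\epsilon)H_1,
\end{eqnarray*}
so equality holds throughout. Almost surely on $\{U\geq1\}$, therefore, $\mathcal{D}$ occurs and $a_\lambda(U)=H_1$; by (\ref{levels}) this forces $b_\lambda(V)\geq H(Y)=1$. Applying Proposition \ref{pr:robust} to the indicators of $\{U\geq1\}$ and $\{b_\lambda(V)\geq1\}$, we get
\begin{eqnarray*}
1-\epsilon\leq F_p(\Pr\{b_\lambda(V)\geq1\})\leq F_p(R_2),
\end{eqnarray*}
that is, $R_2\geq t$.
\end{IEEEproof}

To state the impossibility result, we adopt a deliberately generous notion of a single-letter characterization.

\begin{definition}\label{def:letter}
A subset of $\mathbb{R}^k$ has a finite-letter description if it is definable in the real exponential field. This means that it is specified by a finite formula built from real constants, real variables, $+$, $\times$, $\exp$, $=$, $<$, Boolean connectives, and quantifiers over real variables.
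\end{definition}
Remark: A joint distribution of finitely many auxiliary random variables on bounded alphabets is a vector of real variables. Markov conditions, entropies, divergences and their R\'{e}nyi versions, nested maxima and minima, closures, and convex hulls can all be expressed by such formulas. The definition thus covers every conventional single-letter region, and every $k$-letter region with $k$ fixed. Bounds on the alphabets cannot be dispensed with, since formulas with nested quantifiers over unrestricted random variables can express the operational definition of a capacity region itself \cite{Li23b}.

We shall use one fact about these sets. The real exponential field is o-minimal, by a theorem of Wilkie \cite{Wilkie96}. Consequently \cite[Chapter 7]{Dries98}, \emph{a real function on an open interval whose graph has a finite-letter description is continuously differentiable outside a finite set.}

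\begin{theorem}\label{thm:noletter}
\begin{enumerate}
\item For every $p\in(0,\frac12)$, the set of triples $(\epsilon,R_1,R_2)$ with $(R_1,R_2)\in\mathcal{R}(P^{(p)},\epsilon)$ has no finite-letter description.

\item For every $\epsilon\in(0,1)$, the set of triples $(P_{XY},R_1,R_2)$ with $P_{XY}$ strictly positive on $\{0,1\}^2$ and $(R_1,R_2)\in\mathcal{R}(P_{XY},\epsilon)$ has no finite-letter description.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $t_0\in(0,1)$ be a multiple of $2^{-m}$ and let $k>m$. The points of $(t_0-2^{-k},t_0)$ share their first $k$ binary digits, and the last $k-m$ of these digits are ones. Under $F_p$ each digit is one with probability $1-p$, so
\begin{eqnarray}
F_p(t_0)-F_p(t_0-2^{-k})\geq p^m(1-p)^{k-m}.\label{steep}
\end{eqnarray}
As $1-p>\frac12$, the function $F_p$ has an infinite left derivative at every dyadic point of $(0,1)$. By Theorem \ref{thm:corner}, a finite-letter description of the set in 1) would give one for the graph of $F_p$ on $(0,1)$. This proves 1).

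For 2), fix $\epsilon$ and suppose that a description exists. We first extend it to the sources $P^{(p)}$. For $0\leq\xi<p/2$, obtain $P^{(p,\xi)}$ from $P^{(p)}$ by adding $\xi$ to the probabilities of $(0,1)$ and $(1,0)$ and subtracting $\xi$ from the other two. This source is strictly positive when $\xi>0$. Its marginals do not depend on $\xi$, and its correlation coefficient is
\begin{eqnarray*}
\rho_\xi=\frac{p-2\xi}{\sqrt{p(1-p)}}\leq\rho_0<1.
\end{eqnarray*}
Expand indicator functions $f(X^m)$ and $g(Y^m)$ in the orthonormal bases formed by products of standardized coordinates. This gives $\mathbb{E}[fg]=\sum_{J\subseteq\{1,\ldots,m\}}\rho_\xi^{|J|}\hat f(J)\hat g(J)$. By the Cauchy-Schwarz inequality, the sum differs from its value at $\xi=0$ by at most $\sup_j|\rho_\xi^j-\rho_0^j|$, which tends to zero with $\xi$ and does not involve $m$. Hence $\mathcal{N}(P^{(p,\xi)})\rightarrow\mathcal{N}(P^{(p)})$ in Hausdorff distance.

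We claim that, for $R_1,R_2\geq0$, the pair $(R_1,R_2)$ lies in $\mathcal{R}(P^{(p)},\epsilon)$ if and only if
\begin{eqnarray}
\forall\delta>0\quad\exists\xi\in(0,\min\{\delta,p/2\}):\quad(R_1+\delta,R_2+\delta)\in\mathcal{R}(P^{(p,\xi)},\epsilon).\label{limit}
\end{eqnarray}
If (\ref{limit}) holds, take optimizers in Theorem \ref{thm:region} and pass to a convergent subsequence as $\delta\rightarrow0$. The rate levels are continuous in $\xi$, so the limit shows that $(R_1,R_2)\in\mathcal{R}(P^{(p)},\epsilon)$. For the other direction, take an optimizer for $P^{(p)}$ and replace each label independently by $3$ with probability $\theta=\min\{\delta/2,1\}$. Each rate grows by at most $\delta/2$, and the objective becomes at least $1-\epsilon+\theta^2\epsilon$. Approximating this pair in $\mathcal{N}(P^{(p,\xi)})$ for small $\xi$ gives (\ref{limit}).

Condition (\ref{limit}) only adds quantifiers over real variables. In view of Theorem \ref{thm:corner}, the graph of
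\begin{eqnarray*}
t(p)=F_p^{-1}(1-\epsilon),\qquad p\in(0,\tfrac12),
\end{eqnarray*}
therefore has a finite-letter description, and $t$ is continuously differentiable outside a finite set. It takes infinitely many values in $(0,1)$, because $F_p(s)\rightarrow0$ as $p\rightarrow0$ for each $s<1$. So there is an open interval on which $t'$ is continuous and nonzero. Choose $p_0$ in this interval such that $t_0=t(p_0)$ is dyadic, say a multiple of $2^{-m}$. By the inverse function theorem, for large $k$ there are $p_k$ with $t(p_k)=t_0-2^{-k}$ and $|p_k-p_0|=O(2^{-k})$. Since $F_{p_k}(t_0-2^{-k})=1-\epsilon=F_{p_0}(t_0)$, inequality (\ref{steep}) yields
\begin{eqnarray*}
p_k^m(1-p_k)^{k-m}\leq F_{p_k}(t_0)-F_{p_0}(t_0).
\end{eqnarray*}
The right side is $O(2^{-k})$, because $F_p(t_0)$ is a polynomial in $p$ when $t_0$ is dyadic. The left side is not, because $1-p_k\rightarrow1-p_0>\frac12$. This contradiction proves 2).
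\end{IEEEproof}

\section{Example}\label{example}

Consider $P^{(p)}$ with $p=\frac14$, for which $H_1=\frac12$ and $H(Y)=1$. Fix the first rate at its minimum $(1-\epsilon)/2$. Table \ref{tab} compares the smallest second rate, obtained from Theorem \ref{thm:corner} and (\ref{recursion}), with the rate $1-\epsilon$ that would suffice if the encoders shared a coin.

\begin{table}[ht]
\centering
\caption{Rates at the corner point, $p=1/4$}\label{tab}
\begin{tabular}{c|cccc}
$\epsilon$&$15/16$&$3/4$&$9/16$&$27/64$\\ \hline
$R_1$&$1/32$&$1/8$&$7/32$&$37/128$\\
$R_2$, separate encoders&$1/4$&$1/2$&$3/4$&$7/8$\\
$R_2$, shared coin&$1/16$&$1/4$&$7/16$&$37/64$
\end{tabular}
\end{table}

For $\epsilon=(3/4)^k$ the optimal second rate is $1-2^{-k}$, and it is attained by a simple rule: each encoder abandons the block exactly when its first $k$ symbols are all zero. As $\epsilon\rightarrow0$, the second encoder saves a rate of order $\epsilon^{1/\log(4/3)}\approx\epsilon^{2.41}$, against $\epsilon$ with a shared coin.

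At the opposite extreme, let $X$ and $Y$ be independent. Then $U$ and $V$ are independent and $I=0$, so Theorem \ref{thm:region} gives
\begin{eqnarray*}
P_c^{\max}(P_{XY},R_1,R_2)=\min\left\{1,\frac{R_1}{H(X)}\right\}\min\left\{1,\frac{R_2}{H(Y)}\right\}.
\end{eqnarray*}

\section{Concluding Remarks}\label{conclusion}

We have determined the rate region of variable-rate Slepian-Wolf coding with two separate encoders at every error probability in $(0,1)$. The characterization involves source blocks of unbounded length. Corollary \ref{cor:computable} shows that it can nevertheless be evaluated, and Theorem \ref{thm:noletter} shows that it cannot be replaced by a finite-letter formula. Our argument uses both the expected-length criterion and the non-vanishing error probability. It does not decide whether the classical fixed-rate problems with vanishing error have single-letter solutions.

\appendices
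\section{Proof of Proposition \ref{prop:levels}}\label{app:levels}

Let $\mathcal{A}=\{A\geq H_1\}$ and $\mathcal{B}=\{B\geq H_2\}$. Set $U=0$ outside $\mathcal{A}$ and $V=0$ outside $\mathcal{B}$. If $I=0$, it suffices to take $U=3$ on $\mathcal{A}$ and $V=3$ on $\mathcal{B}$. Suppose $I>0$, and define
\begin{eqnarray*}
S=\min\left\{1,\frac{A-H_1}{I}\right\}\mbox{ on }\mathcal{A},\qquad T=\min\left\{1,\frac{B-H_2}{I}\right\}\mbox{ on }\mathcal{B},
\end{eqnarray*}
each being zero elsewhere. Then
\begin{eqnarray}
\mathbb{E}A\geq H_1\Pr\{\mathcal{A}\}+I\,\mathbb{E}S,\qquad\mathbb{E}B\geq H_2\Pr\{\mathcal{B}\}+I\,\mathbb{E}T.\label{means}
\end{eqnarray}
For $\theta\in[0,1)$, let $z(\theta)=(\Pr\{S>\theta\},\Pr\{T\geq1-\theta\})$. This function takes finitely many values, and its integral is $(\mathbb{E}S,\mathbb{E}T)$. Decrease the second coordinate of that point until it reaches the boundary of the convex hull of the values of $z$. The resulting point lies on a segment between two of those values. So there are $\theta_1\leq\theta_2$ and $\lambda\in[0,1]$ such that, in each coordinate,
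\begin{eqnarray}
\lambda z(\theta_1)+(1-\lambda)z(\theta_2)\leq(\mathbb{E}S,\mathbb{E}T).\label{hull}
\end{eqnarray}
Define
\begin{eqnarray*}
U&=&1+\mathbf{1}\{S>\theta_1\}+\mathbf{1}\{S>\theta_2\}\quad\mbox{on }\mathcal{A},\\
V&=&1+\mathbf{1}\{T\geq1-\theta_1\}+\mathbf{1}\{T\geq1-\theta_2\}\quad\mbox{on }\mathcal{B}.
\end{eqnarray*}
Since $\theta_1\leq\theta_2$,
\begin{eqnarray*}
a_\lambda(U)&=&H_1\mathbf{1}_{\mathcal{A}}+I\left[\lambda\mathbf{1}\{S>\theta_1\}+(1-\lambda)\mathbf{1}\{S>\theta_2\}\right],\\
b_\lambda(V)&=&H_2\mathbf{1}_{\mathcal{B}}+I\left[\lambda\mathbf{1}\{T\geq1-\theta_1\}+(1-\lambda)\mathbf{1}\{T\geq1-\theta_2\}\right].
\end{eqnarray*}
The bounds on the means now follow from (\ref{means}) and (\ref{hull}). If $(A,B)\in\mathcal{S}$, then $\mathcal{A}$ and $\mathcal{B}$ occur and $S+T\geq1$. For each $j\in\{1,2\}$ we then have $S>\theta_j$ or $T\geq1-\theta_j$, and so $U+V\geq4$.

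\section{Proof of Proposition \ref{prop:bold}}\label{app:bold}

We follow \cite{DS65} and \cite[Section 7]{Billingsley95}. Write $F=F_p$ and $q=1-p$, so that $q>p$. Let $h=(r+s)/2$ and
\begin{eqnarray*}
\Delta(r,s)=F(h)-pF(s)-qF(r).
\end{eqnarray*}
Truncating $r$ and $s$ at $1$ does not increase $\Delta$, so we may assume $s\leq1$. By continuity, it suffices to treat multiples of $2^{-k}$, and we use induction on $k$. For $k=0$ we have $\Delta=0$.

If $s\leq\frac12$, then $\Delta(r,s)=p\Delta(2r,2s)$ by (\ref{recursion}). If $r\geq\frac12$, then $\Delta(r,s)=q\Delta(2r-1,2s-1)$. Otherwise, let $r'\leq s'$ be the numbers $2r$ and $2s-1$ in increasing order. Their midpoint is $2h-\frac12$, and
\begin{eqnarray*}
pF(s)+qF(r)=p^2+pq[F(r')+F(s')].
\end{eqnarray*}
For $\frac14\leq h\leq\frac12$, (\ref{recursion}) gives $F(h)=p^2+qF(2h-\frac12)$, and hence
\begin{eqnarray*}
\Delta(r,s)=q\left[\Delta(r',s')+(q-p)F(r')\right].
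\end{eqnarray*}
For $\frac12\leq h\leq\frac34$, it gives $F(h)=pq+pF(2h-\frac12)$, and hence
\begin{eqnarray*}
\Delta(r,s)=p\left[\Delta(r',s')+(q-p)(1-F(s'))\right].
\end{eqnarray*}
In every case the new arguments are multiples of $2^{-(k-1)}$ in $[0,1]$, so $\Delta(r,s)\geq0$.

\end{document}
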